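# Fine structure of the corrected Machta–Zwanzig diffusion coefficient in the periodic Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the microscopic corrections to the Machta–Zwanzig diffusion coefficient of the triangular Lorentz gas depend on the density of scatterers. We prove that the hopping probabilities of every order are continuously differentiable at every density with finite horizon, and that this is sharp already in first order. For the backscattering probability we derive an exact, exponentially convergent series, which is analytic in the gap size down to the onset of pruning in a single trap. Below this threshold a log-periodically modulated quadratic term appears, and the derivative is no longer Lipschitz. The first-order corrected diffusion coefficient is therefore $C^1$ but not $C^2$.

## I. Introduction

The diffusion coefficients of simple chaotic maps can be fractal functions of a control parameter [1]. For the periodic Lorentz gas, Klages and Dellago [2] found weaker irregularities by simulation. They corrected the random walk approximation of Machta and Zwanzig [3] by the probabilities of correlated hops between traps. The simplest of these, the backscattering probability, seemed to have a repetitive fine structure, which their numerical errors left unresolved.

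Klages and Korabel [4] and Gilbert and Sanders [5] turned these corrections into systematic hierarchies, again with probabilities taken from simulations. Ref. [4] notes the lack of an analytical method for these probabilities and asks whether the diffusion coefficient is fractal or perhaps $C^1$ but not $C^2$.

Related rigorous results concern other quantities. Chernov and Dolgopyat [6] obtained a log-Lipschitz bound for a Green–Kubo sum under displacement of a scatterer, and Canestrari [7] proved linear response to the opening of a small hole. Wright [8] proved differentiability of the dimension of a billiard repeller under the no-eclipse condition. This condition fails for a trap of the Lorentz gas at every density with finite horizon.

Here we determine the regularity of the corrections. Section II states the results. Section III proves differentiability in all orders. Section IV derives the series for the backscattering probability, and Section V analyzes its singularity. Section VI summarizes what remains open, which includes the regularity of the exact diffusion coefficient.

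## II. Diffusion as a correlated hopping process: model and results

Unit disks are centered on a triangular lattice of spacing $a=2+w$, with $0<w<w_\infty=4/\sqrt3-2$. A point particle moves between them with unit speed. A *trap* is the free part of a lattice triangle, and its three *gates* are the free parts of the sides. Uncorrelated hopping gives [3]
$$D_{\rm MZ}=\frac{wa^2}{\pi(\sqrt3a^2-2\pi)} .$$

Let particles enter through a gate with the equilibrium flux, whose total mass is $2w$. For a word $\sigma$ of $k$ letters "back", "left", "right", let $p(\sigma)$ be the probability that the next $k$ exits follow $\sigma$. Put $p_{\rm bs}=p(\text{back})$. The first-order corrections of Refs. [2], [4] and [5] are, respectively,
$$\tfrac32(1-p_{\rm bs})D_{\rm MZ},\qquad (2-3p_{\rm bs})D_{\rm MZ},\qquad \frac{3(1-p_{\rm bs})}{1+3p_{\rm bs}}D_{\rm MZ}. \tag{1}$$
The higher-order formulas of Refs. [2,4] are $D_{\rm MZ}$ times polynomials in the $p(\sigma)$ and in the probability $p_{\rm cf}$ of crossing a trap without collision.

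**Theorem 1.** *Every $p(\sigma)$, and also $p_{\rm cf}$, is continuously differentiable on $(0,w_\infty)$. Hence so are all these corrected diffusion coefficients.*

**Theorem 2.** *There is a gap size $w_c\in(0.03,0.06)$ such that, for $w\ge w_c$, $p_{\rm bs}$ is given by the exponentially convergent series in Eqs. (9)–(11). There it agrees with a function $\tilde p$ that is real analytic on $(w_c-\epsilon,w_\infty)$ for some $\epsilon>0$.*

Let $\Lambda=1+w+\sqrt{w^2+2w}$ be the expansion per collision of the period-two orbit along a gate. In the next statement it is evaluated at $w_c$.

**Theorem 3.** *As $\delta\downarrow0$,*
$$p_{\rm bs}(w_c-\delta)=\tilde p(w_c-\delta)+Q(\delta)+o(\delta^2),\qquad Q(\Lambda^2\delta)=\Lambda^4Q(\delta). \tag{2}$$
*The function $Q$, given in Eq. (17), is $C^1$. For some $\gamma<1$ its derivative is not $\gamma$-Hölder on any interval $(0,\delta_0)$. Consequently $p_{\rm bs}''(w_c)$ does not exist, and $p_{\rm bs}'$ is not Lipschitz on any interval $(w_c-\delta_0,w_c)$.*

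Each expression in Eq. (1) is analytic in $(w,p_{\rm bs})$ and has a nonzero derivative with respect to $p_{\rm bs}$. It therefore has the same analytic range and the same type of singularity.

We use the following standard facts about dispersing billiards [9]. The dynamics preserves the flux measure, which on the disks is $d\mu=\cos\varphi\,dr\,d\varphi$, with $r$ the arc length and $\varphi$ the reflection angle. The collision map is ergodic. Through almost every point of an unstable curve there passes a stable manifold, and these manifolds are absolutely continuous. Hence almost every point of an unstable curve, such as the family of rays tangent to a disk, has no later tangency and crosses infinitely many gates. Below, $C$ denotes varying constants.

## III. Corrections of arbitrary order: differentiability

We prove Theorem 1. As in Ref. [6], the derivative splits into a bulk term and a term from tangent rays. Fix $k$ and a compact range of $w$.

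A path starts on a gate and ends at its $k$th subsequent gate crossing. Let $s_0,s_1\in(0,1)$ be the relative positions of its end points on their gates, and $\alpha_0,\alpha_1$ the angles to the gate normals. Suppose it has $n$ collisions, with disk centers $Z_j$ and $c_j=\cos\varphi_j$. Its flights have directions $\theta_j$ and lengths $\tau_j$, $0\le j\le n$. Let $Z_0,Z_{n+1}$ be the end points, and set $c_0=c_{n+1}=0$.

Paths without tangencies form an open set on which $n$ and $\sigma$ are locally constant. A collision at the end of an intermediate gate is harmless, since it preserves the velocity component across that gate.

We vary $w$ at fixed $s_0,s_1$ and denote the derivative by a dot. With $e_j$ the unit velocity,
$$(Z_{j+1}-Z_j)\times e_j=\sin\varphi_j-\sin\varphi_{j+1},\qquad 2\varphi_j\equiv\theta_j-\theta_{j-1}-\pi,$$
where the sines are omitted at the end points. Differentiation gives
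$$(2\tau_j+c_j+c_{j+1})\dot\theta_j+c_j\dot\theta_{j-1}+c_{j+1}\dot\theta_{j+1}=-2(\dot Z_{j+1}-\dot Z_j)\times e_j. \tag{3}$$
The matrix $M$ of this system is strictly diagonally dominant, so the variation is well defined.

The right side is $O(\tau_j)$. This is clear unless the flight joins an end point to a disk bordering its gate, since all other flights are bounded below in length. In that case the distance from the end point to the disk is proportional to $w$ and is at most $\tau_j$, which gives the same bound.

Evaluating Eq. (3) where $|\dot\theta_j|$ is largest yields $|\dot\theta_j|\le C$, independently of $n$. So all angles and collision points have bounded derivatives. For a short first flight, the relation $|Z_1-Z_0|^2=1+\tau_0^2+2\tau_0c_1$ also gives $|\dot\tau_0|\le C\tau_0/c_1$. The last flight is similar.

Varying $s_1$ instead of $w$ and applying Cramer's rule shows that the flux is locally $\varrho\,ds_0ds_1$, with
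$$\varrho=2w^2\cos\alpha_0\cos\alpha_1\,\frac{c_1\cdots c_n}{\det M}.$$
The determinant has nonnegative coefficients and degree at most one in each $\tau_j$ and $c_j$. Therefore
$$|\dot\varrho/\varrho|\le CY,\qquad Y=\frac1{\cos\alpha_0}+\frac1{\cos\alpha_1}+\sum_{j=1}^n\frac1{c_j}. \tag{4}$$
By invariance of the flux $\nu$, the integral over all paths starting from one gate is $\int Y d\nu=2\pi w+k\pi^2/3$.

Let $\chi$ increase smoothly from $0$ at $1/2$ to $1$ at $1$, and put $\chi_\epsilon(t)=\chi(t/\epsilon)$. Let $f_\epsilon$ be the indicator of the paths with word $\sigma$ and $n\le1/\epsilon$, multiplied by $\chi_\epsilon$ of each of the following numbers:

- the $c_j$, the $\cos\alpha_i$ and the $s_i(1-s_i)$;
- the distance $d$ from each flight to each disk on which it neither starts nor ends.

This function is compactly supported among the paths without tangencies. Thus $P_\epsilon=\int f_\epsilon d\nu$ satisfies
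$$P_\epsilon'=\int(f_\epsilon\dot\varrho/\varrho+\dot f_\epsilon)\,d\nu,\qquad P_\epsilon\to2w\,p(\sigma).$$
We show that $P'_\epsilon(w)$ has a limit as $(\epsilon,w)\to(0,w_0)$, for every $w_0$.

The terms in which no factor $\chi_\epsilon(d)$ is differentiated converge almost everywhere and are together bounded by $CY$. Both $Y$ and its integral converge, so the generalized dominated convergence theorem applies.

Now consider the terms containing $\chi_\epsilon'(d)\dot d$. If $d$ is attained at an end point of the path, then $\dot d=O(\epsilon)$, and the term is bounded and supported on a set of measure $O(\epsilon)$. Otherwise the flight passes a disk at distance $d$ in some direction $\theta$, and the flux is $dd\,d\theta$. Each passage belongs to $k$ paths, so these terms add up to
$$\int\chi_\epsilon'(d)\int f(d,\theta,w,\epsilon)\,d\theta\,dd$$
with $f$ bounded. For almost every $\theta$, the tangent ray at $w_0$ completes $k$ visits in both time directions with no other tangency and without hitting the end of a gate. Hence $f$ has a limit as $(d,w,\epsilon)\to(0^+,w_0,0)$, and so does the integral.

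It follows that $P_\epsilon'$ converges locally uniformly to a continuous function, so $p(\sigma)$ is $C^1$. Restricting to $k=1$ and $n=0$ treats $p_{\rm cf}$. ∎

## IV. Probability of backscattering: an exact series

### A. Symbolic dynamics in a trap

Measure the position $r\in[-\pi/6,\pi/6]$ of a collision from the direction of the trap center. Reverse the sense of rotation at every collision. The *state* is $z=(u,v)=(r+\varphi,r-\varphi)$, and $\eta=\pm1$ tells on which side the next disk lies. Comparing impact parameters shows that a flight $z\to z'$ obeys
$$\psi:=u-\eta\frac\pi6=\eta\frac\pi6-v',\qquad a\sin\psi=S(\varphi)+S(\varphi'),\qquad|\psi|<\frac\pi2, \tag{5}$$
with $S=\sin$. We extend $S$ by the constants $\pm1$ beyond $\pm\pi/2$ and call every solution of Eq. (5) a *link*. A sequence of links is a *chain*. Links are preserved by the mirror symmetry $(z,\eta)\to(-z,-\eta)$ and by time reversal, which exchanges $u$ and $v$.

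Put $c=S'(\varphi)$, $c'=S'(\varphi')$ and $\tau=a\cos\psi-c-c'$. For a physical flight, $\tau$ is its length. Since $(S,S')$ is a unit vector, $a^2\cos^2\psi\ge a^2-4+(c+c')^2$, and so $\tau\ge w$.

At fixed $\eta,v,u'$, the *defect* $a\sin\psi-S(\varphi)-S(\varphi')$ changes sign, and its $\psi$-derivative at any zero is $\tau+(c+c')/2>0$. It thus has a single zero,
$$\psi=\Psi\left(\eta\tfrac\pi6-v,\;u'-\eta\tfrac\pi6\right),\qquad\nabla\Psi=\frac{(c,c')}{2\tau+c+c'}. \tag{6}$$
The function $\Psi$ is odd, symmetric and nondecreasing. Its partial derivatives sum to at most $q=1/(1+w)$. Chains with prescribed symbols are therefore fixed points of a $q$-contraction in the supremum norm. This mixed representation is familiar for hyperbolic maps [10]. Its advantage here is that it stays regular at tangencies.

Let $W(v)$ be the initial value of $u$ for the infinite chain that starts with $v$ and has only plus signs. Its graph is the stable curve of the period-two state $P=(\pi/6,\pi/6)$. The graph is symmetric about $P$, and $-q\le W'\le0$. Monotonicity of $\Psi$ gives, for a plus link,
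$$u>W(v)\ \Longrightarrow\ u'>W(v'),\qquad\text{and conversely if }c'>0. \tag{7}$$
Define
$$\varphi_*=\tfrac12\left[W(-\tfrac\pi6)+\tfrac\pi6\right],\qquad h(w)=\tfrac{\sqrt3}2a-\sin\varphi_* .$$
Appendix A shows that $h$ increases at a rate of at least $\sqrt3/2$ and that $h(0.03)<1<h(0.06)$. We define $w_c$ by $h(w_c)=1$. This is the onset of pruning of the three-disk repeller, which Hansen [11] located numerically at $w=0.04821\ldots$. The proofs do not use these digits.

**Lemma 1.** *Let $w\ge w_c$.*

*(a) We have $-\pi/6\le W\le\pi/2$. Moreover $W(v)<\pi/2$ if $v>-\pi/2$ or $w>w_c$.*

*(b) A minus link with $|v|\le3\pi/4$ has $u\le W(v)-C^{-1}$. This remains true for $w$ slightly below $w_c$.*

*Proof.* (a) At $u=\pi/2$ and $u'=W(-\pi/6)$, the defect for $\eta=+$ is $h-S(\pi/4-v/2)\ge0$. It is positive in the stated cases. This gives the upper bounds, and symmetry about $P$ gives the lower one.

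(b) Minus links have $u<\pi/3$, so we may assume $W(v)<\pi/3$. Put $u=W(v)$, and let $\bar\varphi$ be the next angle on the stable curve. At this $u$, and for any $u'$, the defect for $\eta=-$ is at least $a\cos u+S(\bar\varphi)-1$.

If $v\le\pi/6$, then $u\ge\pi/6$ and $\bar\varphi\ge0$, so the defect is positive. If $\pi/6<v\le3\pi/4$, then (a) and symmetry give $|u|\le\pi/6$, $u\ne-\pi/6$ and $\bar\varphi>-\varphi_*$. The defect then exceeds $h-1\ge0$. In both cases the zero of the defect lies below $W(v)$. Compactness gives the uniform margin and its persistence. ∎

From now on $w$ is in the range of (b). Within $|u|,|v|\le3\pi/4$, let
$$\Delta^+=\{-W(-v)\le u\le W(v)\},$$
let $\Delta^-$ be its time reverse, and let $\Delta=\Delta^+\cap\Delta^-$. Eq. (7), Lemma 1(b) and the symmetries show that, for every link,
$$z'\in\Delta^+\Rightarrow z\in\Delta^+,\qquad z\in\Delta^-\Rightarrow z'\in\Delta^-. \tag{8}$$
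Since $|W'|<1$, states in $\Delta$ have $|r|\le\pi/6$. For $w\ge w_c$ they also have $|u|,|v|,|\varphi|\le\pi/2$. A link in $\Delta$ is then a straight segment between two disks inside the triangle. We call it *blocked* if it meets the third disk.

**Lemma 2.** *For $w>w_c$ no link in $\Delta$ is blocked. For $w=w_c$ the only blocked links are the critical minus link*
$$(-\tfrac\pi6,W(-\tfrac\pi6))\to(W(-\tfrac\pi6),-\tfrac\pi6)$$
*and its mirror image.*

*Proof.* By the symmetries we may take a minus link with $u\le-\pi/6$. Its first contact with the third disk defines a plus link $z\to z''$, with $v''=\pi/3-u\ge\pi/2$ and $u''\ge v''-\pi\ge-\pi/2$. The time reverse of Eq. (7) gives $v''\le W(u'')$. Lemma 1(a) now forces $w=w_c$ and $v''=-u''=\pi/2$. Eq. (5) then gives $u=-\pi/6$ and $\varphi=-\varphi_*$. ∎

### B. Essential collisions

For a visit to a trap, let $Z_{\rm in}$ and $Z_{\rm out}$ be the centers of the disks opposite the entrance and the exit. Call a collision *essential* if the first of these disks is hit at or before it, and the second at or after it.

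**Lemma 3.** *For almost every collision, $z\in\Delta^+$ if and only if the disk at $Z_{\rm out}$ is hit then or later. Hence the essential collisions are those in $\Delta$.*

*Proof.* By symmetry it suffices to show that $u>W(v)$ exactly when the particle leaves through the gate on the plus side and meanwhile hits only the two disks bordering that gate.

Fix $r<\pi/6$, and put $\psi=u-\pi/6$ and
$$L(\psi)=\frac{S(\psi+\pi/6-r)}{\sin\psi}.$$
This function decreases on $(0,\pi/2)$. For a physical ray it is the distance from the disk center at which the ray meets the line of centers on the plus side.

The condition $u>W(v)$ reads $\psi>\bar\psi$, where $\bar\psi>0$ belongs to the stable curve. The next angle on that curve lies in $[0,\bar\psi]$, so Eq. (5) gives $a-1\le L(\bar\psi)\le a$. A ray through the gate has $L<a-1$, and hence $u>W(v)$.

Conversely, $u>W(v)$ implies $L<a$, and Lemma 1(b) excludes a collision with the third disk. The ray must cross the gate or hit the plus disk. Induction with Eq. (7) completes the proof. ∎

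A backscattered particle must hit the disk opposite its entrance, because collisions with the other two increase its velocity component away from that gate. The essential collisions of a visit, if there are any, form a block that runs from $Z_{\rm in}$ to $Z_{\rm out}$.

Suppose the block has $N$ flights. Let $E_1,\dots,E_N$ be the unit vectors along the corresponding lines of centers. Then $|\sum E_i|$ is $0$ for backscattering and $1$ otherwise, so the indicator of backscattering is
$$1-\Big|\sum_iE_i\Big|^2=(N+1)-2\sum_{i\le j}E_i\cdot E_j.$$

For a word $\eta$ of $n$ signs, let $m(\eta)$ be the measure of the states on one disk that start a physical chain in $\Delta$ with this word. Let $g(\eta)=E_1\cdot E_n\in\{\pm1,\pm\frac12\}$. Integration over the entering flux gives
$$2w\,p_{\rm bs}=m(\emptyset)-2\sum_{\eta\ne\emptyset}g(\eta)\,m(\eta). \tag{9}$$
Absolute convergence follows from the estimates below.

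### C. Convergence and analyticity

Put $V(v,t)=tW(v)-(1-t)W(-v)$. For $(s,t)\in[0,1]^2$, contraction gives exactly one chain $z_0,\dots,z_n$ with word $\eta$ and
$$v_0=V(u_0,s),\qquad u_n=V(v_n,t).$$
By Eq. (8), these are precisely the chains in $\Delta$. When $t$ varies, $z_j$ moves on a curve of slope $dv_j/du_j=-\kappa_j$, and $du_{j-1}=\kappa_jdu_j$. Linearizing Eq. (5) yields
$$\kappa_0=-V_v(u_0,s),\qquad\kappa_{j+1}=\frac{c_{j+1}}{2\tau_j+c_{j+1}+c_j(1-\kappa_j)}\in[0,q]. \tag{10}$$
We have $d\mu=\frac c2\,du\,dv$. For $w\ge w_c$, Lemma 2 therefore gives
$$m(\eta)=\int_0^1\!\!\int_0^1\rho_\eta\,ds\,dt,\qquad\rho_\eta=\frac{c_0}2\,\frac{V_t(u_0,s)\,V_t(v_n,t)}{1+\kappa_nV_v(v_n,t)}\,\kappa_1\cdots\kappa_n, \tag{11}$$
where $V_v$ and $V_t$ are the derivatives with respect to the first and second argument.

Fix $w_0\ge w_c$. All angles in these chains, and in those defining $W$ on $[-\pi/2,\pi/2]$, satisfy $|\varphi|\le\pi/2$. We may thus replace $S$ by the sine. The implicit function theorem in the supremum norm continues first $W$, and then all chains, holomorphically to $|w-w_0|\le\delta$. Here $\delta$ is small and independent of $\eta,s,t$. The $z_j$ change by $O(\delta)$, and so do the $\kappa_j$, by Eq. (B1). Hence
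$$|\rho_\eta(w)|\le C(c_0+C\delta)\prod_{j=1}^n(\kappa_j+C\delta), \tag{12}$$
with the right side evaluated at $w_0$.

Let $K_\delta(\eta)$ be the supremum of the product in Eq. (12) over all chains in $\Delta$ with word $\eta$ and all initial values $\kappa_0\in[0,q]$. It is submultiplicative under concatenation. Appendix B proves
$$K_0(\eta)\le C\,m(\eta). \tag{13}$$
Almost every particle escapes, so $\sum_{|\eta|=n}m(\eta)\to0$. We can therefore choose $N$, and then $\delta$, such that $\sum_{|\eta|=N}K_\delta(\eta)<1/2$. It follows that $\sum_{|\eta|=n}K_\delta(\eta)$ decays exponentially.

The continued series (9) thus converges uniformly near every $w_0\ge w_c$. Its sum defines $\tilde p$ and proves Theorem 2. ∎

## V. Fine structure at the onset of pruning

### A. Blocked flights

Let $w=w_c-\delta$. The chains defining $W(v)$ and its continuation coincide unless both begin with $|\varphi|>\pi/2$. The two functions therefore select the same physical states for $\Delta$.

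A physical chain in $\Delta$ lies within $O(\delta)$ of the chain at $w_c$ with the same $\eta,s,t$, so it is the continuation of that chain. Conversely, a continued chain with all $|\varphi_j|<\pi/2$ lies in $\Delta$, by Eq. (8). Thus $p_{\rm bs}$ is obtained from $\tilde p$ by removing the chains that have a blocked link or an angle $|\varphi_j|\ge\pi/2$.

Near the critical link we use the coordinates $x=W(v')-u'$ and $y=W(u)-v$. The distance of the link from the third center is $H=a\sin(\pi/6-u)+\sin\varphi$, which equals $h(w)$ at $x=y=0$. Along $y=0$ we have $dx/du<0$ and $dH/du\le1-a/2<0$ at the critical link. Time reversal exchanges $x$ and $y$, so
$$H-1=A(x+y-B\delta)+O(x^2+y^2+\delta^2),\qquad A,B>0. \tag{14}$$
By Lemma 2 and compactness, the blocked minus links form a set $T_\delta$ that agrees with the triangle $x,y\ge0$, $x+y\le B\delta$, up to an area $O(\delta^3)$.

Appendix B shows that all chains with an angle $|\varphi_j|\ge\pi/2$ or with two blocked links contribute $O(\delta^3|\ln\delta|^3)$. Each remaining chain consists of a physical past, one blocked link and a physical future.

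Fix that link, going from the disk at $Z_0$ to the disk at $Z_1$. By Lemma 3 and Eq. (8), its maximal chain in $\Delta$ runs from $Z_{\rm in}$ to $Z_{\rm out}$. Summing $g$ over all subchains that contain the link gives $(Z_1-Z_{\rm in})\cdot(Z_{\rm out}-Z_0)/a^2$. Including the mirror image, we obtain
$$p_{\rm bs}-\tilde p=\frac2{wa^2}\int_{T_\delta}(Z_1-Z_{\rm in})\cdot(Z_{\rm out}-Z_0)\,d\mu+O(\delta^3|\ln\delta|^3). \tag{15}$$

### B. The scaling function

Identify the plane with $\mathbb C$ so that $Z_0=0$, $Z_1=ae^{i\pi/6}$, and the third center is $ae^{-i\pi/6}$.

Let $F$ be the map defined by plus links, and put $x(z)=W(v)-u$. Near the stable arc from the end point $z'_*$ of the critical link to $P$, the map $F$ is physical and analytic. There
$$x(Fz)=\lambda(z,w)\,x(z),$$
with $\lambda>0$ smooth and $\lambda(P,w_c)=\Lambda$. On the unstable side $\Gamma=\{v=W(u)\}$ of $\Delta$, at $w_c$ and near $P$, define
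$$X(z)=x(z)\prod_{i\ge1}\frac{\Lambda}{\lambda(F^{-i}z)}\prod_{i\ge0}\frac{\Lambda}{\lambda(F^iz'_*)}.$$
This is a smooth coordinate with $X\circ F=\Lambda X$. Let $a\beta(X)$ be the value of $Z_{\rm out}$ for a particle that leaves the disk at $Z_1$ in this state. One collision exchanges the disks at $ae^{\pm i\pi/6}$ and reverses the orientation. Hence, almost everywhere,
$$\beta\in\{0,e^{i\pi/6},e^{-i\pi/6}\},\qquad\beta(\Lambda X)=\overline{\beta(X)}. \tag{16}$$
We use this relation to extend $\beta$ to $(0,\infty)$.

Take a link in $T_\delta$ with $x\ge\epsilon\delta$. Choose an even $k=O(|\ln\delta|)$ for which $\Lambda^kx$ lies in a fixed small interval $[X_0,\Lambda^2X_0]$. The first $k/2$ iterates of $z'$ follow the orbit of $z_*'$, and the remaining ones follow an orbit on $\Gamma$, with errors $O(\delta+q^{k/2})$. Multiplying the factors $\lambda$ shows that $F^kz'$ lies within $o(1)$ of the point of $\Gamma$ with $X=\Lambda^kx$.

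Near almost every point of $\Gamma$, the exit gate is locally constant in the state and in $w$. Thus $Z_{\rm out}=a\beta(x)$, except on a fraction $o(1)$ of $T_\delta$. Time reversal and the reflection that exchanges $Z_0$ and $Z_1$ give $Z_1-Z_{\rm in}=ae^{i\pi/3}\overline{\beta(y)}$ in the same sense.

Eq. (15) now becomes Eq. (2), with a constant $C_0>0$ and
$$Q(\delta)=C_0\,{\rm Re}\left[e^{-i\pi/3}\int_0^{B\delta}G(x)\,dx\right],\qquad G(x)=\int_0^x\beta(y)\beta(x-y)\,dy. \tag{17}$$
The function $G$ is continuous and satisfies $G(\Lambda x)=\Lambda\overline{G(x)}$. Hence $Q$ is $C^1$ and has the stated scaling.

### C. Roughness

We first show that $\beta$ does not belong locally to the Sobolev space $H^\vartheta$, for some $\vartheta<1/4$.

Consider the words $\eta$ of length $n\ge4$ that begin with a minus sign and have no three equal signs in a row. Their number is comparable to $\phi^n$, where $\phi=(1+\sqrt5)/2$. Fix a large $k_0$. Let $I_\eta\subset\Gamma$ be the interval of states that start a chain in $\Delta$ consisting of $k_0$ plus signs followed by $\eta$. For given $n$ these intervals have disjoint interiors.

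By Eqs. (B3) and (B4), all $c_j$ in such a chain are bounded below, except possibly the last. By Eq. (B1), the product of the corresponding $\kappa_j$ is comparable to the product along a doubly infinite extension of $\eta$ with no three equal signs in a row. Appendix C therefore gives
$$|I_\eta|\ge C^{-1}\phi_0^{-2n}\qquad\text{for some }\phi_0<\phi. \tag{18}$$

The final states of these chains form an arc across $\Delta$. By the time reverse of Eq. (B3), this arc stays a fixed distance from the unstable sides of $\Delta$. Its two ends lie in the compact sets $R_\pm$ of initial states of $\pm$ links in $\Delta$.

A state in $R_+\cap R_-$ starts a blocked link, so by Lemma 2 it lies on an unstable side. The arc therefore has a piece of length at least $C^{-1}$ outside $R_+\cup R_-$. On this piece the present collision is the last essential one. Since $d\varphi/du\ge1/2$ along the arc, the piece has $\int c\,du\ge C^{-1}$. It thus pulls back to a fixed fraction of $I_\eta$ on which $\beta$ is constant.

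Extending $\eta$ by one admissible sign gives a second such subinterval, with a different value of $\beta$. Hence
$$\sum_\eta\iint_{I_\eta\times I_\eta}\frac{|\beta(x)-\beta(y)|^2}{|x-y|^{1+2\vartheta}}\,dx\,dy\ge C^{-1}\sum_\eta|I_\eta|^{1-2\vartheta}\ge C^{-1}\left(\phi\,\phi_0^{4\vartheta-2}\right)^n.$$
This diverges for $\vartheta$ slightly below $1/4$, which proves the claim.

Now suppose that $Q'$ is $\gamma$-Hölder near zero. The values $Q'(\delta)$ and $Q'(\Lambda\delta)$ are fixed multiples of ${\rm Re}[e^{\mp i\pi/3}G(B\delta)]$, so they determine $G(B\delta)$ linearly. Thus $G$ is $\gamma$-Hölder near zero. By scaling, its Hölder constant on $[0,x]$ grows at most polynomially.

Let $f=e^{-x}\beta$, extended by zero. Then $f*f=e^{-x}G$ lies in $H^{\gamma'}$ for every $\gamma'<\gamma$, and
$$\int|\hat f|^2(1+|\xi|)^{2\vartheta}d\xi\le\left(\int|\hat f|^4(1+|\xi|)^{2\gamma'}d\xi\right)^{1/2}\left(\int(1+|\xi|)^{4\vartheta-2\gamma'}d\xi\right)^{1/2}.$$
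If $2\vartheta+1/2<\gamma<1$, the right side is finite for suitable $\gamma'$, a contradiction.

Finally, put $R(\delta)=(p_{\rm bs}-\tilde p)(w_c-\delta)$. Eq. (2) gives $\Lambda^{4k}R(\Lambda^{-2k}\delta)\to Q(\delta)$. If $p_{\rm bs}''(w_c)$ existed, $Q$ would be quadratic. If $p'_{\rm bs}$ were Lipschitz to the left of $w_c$, then $Q'$ would be Lipschitz. Both are impossible, and Theorem 3 follows. ∎

## VI. Conclusions

For the corrections to the Machta–Zwanzig formula, the answer to the alternative raised in Ref. [4] is "$C^1$ but not $C^2$": every finite order is continuously differentiable, and the first order already fails to be twice differentiable.

Above $w_c$ the backscattering probability has no singularity, not even at $w\approx0.1547$, where collisionless flights set in. Just below $w_c$ it has a self-similar fine structure, given by the convolution of a scattering function with itself. A related log-periodic behavior is known for the topological entropy at the onset of pruning in baker maps; see the review [12].

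We have not settled the regularity of the exact diffusion coefficient. The bounds of Section III grow with the order $k$. In addition, the singularity of Section V might in principle be cancelled by correlations that extend over several traps.

## Appendix A: Location of the threshold

We have $\varphi_*=(60^\circ+\psi_1)/2$, where $\psi_0=60^\circ$ and $\psi_j=\Psi(\psi_{j-1},\psi_{j+1})$ for $j\ge1$. Explicitly,
$$a\sin\psi_j=\sin\frac{\psi_{j-1}+\psi_j}2+\sin\frac{\psi_j+\psi_{j+1}}2,\qquad0\le\psi_j\le60^\circ. \tag{A1}$$
The contraction preserves order, and on nonnegative sequences it is nonincreasing in $a$. Hence $\varphi_*$ is nonincreasing in $w$, which gives the stated growth of $h$.

For $a=2.06$, take $(\psi_1,\psi_2,\dots)=(43^\circ,33^\circ,27^\circ,24^\circ,24^\circ,\dots)$. For $a=2.03$, take $(40^\circ,26^\circ,15^\circ,6^\circ,0,0,\dots)$. The two sides of Eq. (A1) are then:

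| $j$ | left, $a=2.06$ | right, $a=2.06$ | left, $a=2.03$ | right, $a=2.03$ |
|---|---|---|---|---|
| 1 | 1.4049 | 1.3983 | 1.3049 | 1.3107 |
| 2 | 1.1220 | 1.1157 | 0.8899 | 0.8948 |
| 3 | 0.9352 | 0.9305 | 0.5254 | 0.5324 |
| 4 | 0.8379 | 0.8372 | 0.2122 | 0.2346 |

The same inequalities hold trivially for $j>4$. The first sequence is thus a supersolution and the second a subsolution. Therefore
$$h(0.06)\ge1.03\sqrt3-\sin51.5^\circ>1,\qquad h(0.03)\le1.015\sqrt3-\sin50^\circ<1 .$$

## Appendix B: Chains close to a tangency

Let $w\ge w_c$. By contraction, two chains in $\Delta$ with the same word differ at collision $j$ by at most $C(q^j+q^{n-j})$. The number $\kappa_j$ is the value of $du_{j-1}$ in the linearized contraction problem with $du_j=1$. Its Neumann series gives, for some $q_1<1$,
$$|\kappa_j-\hat\kappa_j|\le C\Big(q_1^j|\kappa_0-\hat\kappa_0|+\sum_{i\le j}q_1^{j-i}|z_i-\hat z_i|+|w-\hat w|\Big). \tag{B1}$$
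This also holds for the continued chains.

**Runs.** Consider $k$ consecutive plus links from $z_j$ to $z_{j+k}$. The intermediate states have $u,v\in[-\pi/6,\pi/2]$, so $c\ge1/2$. They approach $P$ exponentially with the distance from the ends of the run. The stable fixed point of Eq. (10) at $P$ is $1/\Lambda$. Hence
$$C^{-1}\Lambda^{-k}\le\kappa_{j+1}\cdots\kappa_{j+k-1}\le C\Lambda^{-k}. \tag{B2}$$
Now increase the parameter $t$ of this run to $1$. Both of its ends move to the stable curve, where $c_{j+k}\ge1/2$. Integrating $du_j=\kappa_{j+1}\cdots\kappa_{j+k}\,du_{j+k}$ gives $x(z_j)\ge C^{-1}\Lambda^{-k}x(z_{j+k})$.

Put $d^+(z)=\min\{x(z),x(-z)\}$, and let $d^-$ be its time reverse. Let $k\ge0$ be the length of the maximal run of equal signs that starts at $z_j$. With Lemma 1(b) we obtain
$$d^+(z_j)\ge C^{-1}\Lambda^{-k}\times\begin{cases}1,&j+k<n,\\ \min(t,1-t),&j+k=n.\end{cases} \tag{B3}$$
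The same holds for $d^-$, with $s$ in place of $t$ and the length $l$ of the run that ends at $z_j$ in place of $k$.

For $\varphi\ge0$ we have $\pi-2\varphi=(\pi/2-u)+(\pi/2+v)$. Lemma 1(a) and mirror symmetry therefore give
$$c\ge(d^++d^-)/\pi\quad\text{on }\Delta. \tag{B4}$$

**Proof of Eq. (13).** Compare an arbitrary chain with one that has $(\hat s,\hat t)\in[1/3,2/3]^2$. Eq. (B2) and its time reverse give
$$|c_j-\hat c_j|\le C\left(\Lambda^{-k}q^{n-j-k}+\Lambda^{-l}q^{j-l}\right).$$
Where the sign changes, Eqs. (B3) and (B4) give $\hat c_j\ge C^{-1}(\Lambda^{-k}+\Lambda^{-l})$. Different sign changes have different values of $j+k$, and different values of $j-l$. At all other collisions, including the two ends, $\hat c_j\ge C^{-1}$. Thus
$$\sum_j|c_j-\hat c_j|/\hat c_j\le C.$$
The denominators in Eq. (10) are at least $2w$, and by Eq. (B1) their differences have a bounded sum. Consequently $K_0(\eta)\le C\rho_\eta(\hat s,\hat t)$. Integration gives Eq. (13).

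**The error in Eq. (15).** We apply Eq. (12) at $w_c$. By Eq. (B2), a run of length $k$ has weight at most $C\Lambda^{-k}e^{C\delta k}$. By Eq. (B3), the condition $d^+(z_j)\le C\delta$ requires either $\Lambda^{-k}\le C\delta$, or that the run ends the word and $t$ lies in a set of measure $C\delta\Lambda^k$. Summing over $k$ and integrating over $t$, such a run contributes a factor $O(\delta|\ln\delta|)$. The same is true for $d^-$. Each unrestricted part of the word contributes a bounded factor, because $\sum_\eta K_\delta(\eta)\le C$.

If a continued chain has $|\varphi_j|\ge\pi/2$, then $c_j\le C\delta$ at $w_c$. This puts a factor $O(\delta)$ into Eq. (12). By Eq. (B4) it also restricts both adjacent runs. The total is $O(\delta^3|\ln\delta|^2)$.

If the link $z_j\to z_{j+1}$ is blocked, Eq. (14) gives $d^-(z_j),\,d^+(z_{j+1})\le C\delta$ at $w_c$. The neighboring links have the opposite sign, by Lemma 1(b), and they are not close to a critical link. Two blocked links therefore restrict three distinct runs: the one before the first link, the one after it, and the one after the second. Their total is $O(\delta^3|\ln\delta|^3)$.

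## Appendix C: Expansion rate for short runs

Let $2.03\le a\le2.06$ and $w\ge w_c$. Consider a doubly infinite chain whose runs have length one or two. Put $\xi_j=\eta_j\psi_j$. Eq. (6) reads $\xi_j=\Psi(\alpha,\alpha')$, where

- $\alpha=\xi_{j-1}$ if $\eta_{j-1}=\eta_j$, and $\alpha=60^\circ-\xi_{j-1}$ otherwise;
- $\alpha'=\xi_{j+1}$ if $\eta_{j+1}=\eta_j$, and $\alpha'=-60^\circ-\xi_{j+1}$ otherwise.

We claim that $\xi_j$ lies in $[-20^\circ,20^\circ]$ for a run of length one, in $[0,40^\circ]$ for the first link of a pair, and in $[-40^\circ,0]$ for the second. By the symmetry and monotonicity of $\Psi$, the contraction preserves these intervals provided that
$$\Psi(100^\circ,-40^\circ)\le20^\circ,\qquad\Psi(100^\circ,0)\le40^\circ,\qquad\Psi(40^\circ,-40^\circ)=0 .$$
The last equation is immediate. The other two follow from
$$a\sin20^\circ>0.694>\sin60^\circ-\sin10^\circ,\qquad a\sin40^\circ>1.30>\sin70^\circ+\sin20^\circ.$$
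Hence $|\varphi_j|\le70^\circ$.

Let $\langle\cdot\rangle$ denote an average over $n$ collisions. Kantorovich's inequality gives
$$\langle c\rangle\langle1/c\rangle\le\frac{(1+\cos70^\circ)^2}{4\cos70^\circ}<1.3165. \tag{C1}$$

Next write $\tau_j=(\mathbf q_{j+1}-\mathbf q_j)\cdot e_j$, with the collision points $\mathbf q_j$ measured from the trap center, and sum by parts. The velocity jumps by $2c_j$ along the normal at each collision, so
$$\langle\tau\rangle=2\big\langle c\,(a\cos r/\sqrt3-1)\big\rangle+O(1/n)\le0.3787\langle c\rangle+O(1/n). \tag{C2}$$

We combine these bounds by a discrete version of the Riccati argument of Freire and Mañé [13]. The wave front curvatures $\mathcal B_j=2/[c_j(1-\kappa_j)]$ are bounded above and below. With $e^{\ell_j}=1+\tau_j\mathcal B_j$, Eq. (10) becomes
$$\mathcal B_{j+1}=e^{-\ell_j}\mathcal B_j+\frac2{c_{j+1}},\qquad\kappa_{j+1}=e^{-\ell_j}\frac{\mathcal B_j}{\mathcal B_{j+1}}.$$
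Averaging the first identity gives
$$\langle4\sinh^2(\ell/2)/\tau\rangle=2\langle1/c\rangle+O(1/n).$$
Jensen's inequality, the Cauchy–Schwarz inequality and Eqs. (C1) and (C2) yield
$$4\sinh^2\frac{\langle\ell\rangle}2\le2\langle\tau\rangle\langle1/c\rangle+O(1/n)\le0.998+O(1/n).$$
The left side equals $1$ when $e^{\langle\ell\rangle/2}=\phi$. Thus $\kappa_1\cdots\kappa_n\ge C^{-1}\phi_0^{-2n}$ for some $\phi_0<\phi$, as used in Eq. (18).
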